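\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator*{\per}{per}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\OD}{\mathcal{O}(\overline{D})}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Zeros of Gaussian analytic functions\\
on multiply connected domains:\\
weighted Szeg\H{o} kernels and\\
the Bergman determinantal point process}
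\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a finite bordered Riemann surface with first Betti number $g$,
for example a plane domain with $g$ holes. We study the zeros of the
Gaussian analytic function whose covariance is a weighted Szeg\H{o} kernel
of $D$. Their law depends on the weight only through a point $t$ of the
torus $\R^g/\Z^g$. We express every correlation function as a permanent
times a determinant, which extends the theorem of Katori and Shirai from
the annulus to all such surfaces. We then prove that, if $t$ is drawn
uniformly from the torus, the zeros form exactly the determinantal point
process (DPP) with the Bergman kernel of $D$. This multiply connected
version of the Peres--Vir\'ag theorem rests on an averaged form of
Borchardt's identity, and it extends to all surfaces of Parreau--Widom type.

Conversely, $t$ can be recovered from the zeros as a regularized Abel sum,
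so the zero process with a fixed weight is the Bergman DPP conditioned on
this sum. On the annulus this gives the exact law of the moduli of the zeros
for every weight parameter: all but one of them are independent, and a
product relation determines the remaining one.
\end{abstract}

\section{Introduction and Main Results}
\subsection{Weighted Szeg\H{o} kernels and GAFs on a bordered surface}

A \textit{Gaussian analytic function} (GAF) is a random holomorphic function
$X$ whose values at any finitely many points form a centered complex Gaussian
vector \cite{HKPV09}. The covariance kernel $\bE[X(z)\overline{X(w)}]$ fixes
its law, and its zeros, counted with multiplicity, form the
\textit{zero point process} $\cZ_X$. Correlation functions will always refer
to $m/\pi$, where $m$ is the area measure.

Peres and Vir\'ag \cite{PV05} considered the GAF on the unit disk $\D$ whose
covariance is the Szeg\H{o} kernel $(1-z\overline w)^{-1}$. They found that
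its zeros form the \textit{determinantal point process} (DPP) with the Bergman
kernel $(1-z\overline w)^{-2}$. The two kernels are linked by
\textit{Borchardt's identity},
\begin{equation}
\per_{1\le i,j\le n}\Big[\frac{1}{1-z_i\overline{w_j}}\Big]
\det_{1\le i,j\le n}\Big[\frac{1}{1-z_i\overline{w_j}}\Big]
=\det_{1\le i,j\le n}\Big[\frac{1}{(1-z_i\overline{w_j})^2}\Big].
\label{eq:Borchardt}
\end{equation}

Katori and Shirai \cite{KS22} treated the annulus $\A_q=\{q<|z|<1\}$. For
$r>0$ and independent standard complex Gaussian variables $\zeta_n$, the series
\begin{equation}
X^r_{\A_q}(z)=\sum_{n\in\Z}\frac{\zeta_n z^n}{\sqrt{1+rq^{2n}}}
\label{eq:Laurent}
\end{equation}
has as covariance the weighted Szeg\H{o} kernel $S_{\A_q}(z,w;r)$ of McCullough
and Shen \cite{MS94}. The main theorem of \cite{KS22} states that the $n$-point
correlation function of its zeros is
\begin{equation}
\frac{\theta(-r)}{\theta(-rP^2)}\,
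\per\big[S_{\A_q}(z_i,z_j;rP)\big]\det\big[S_{\A_q}(z_i,z_j;rP)\big],
\qquad P=\prod_{k=1}^n|z_k|^2,
\label{eq:KS}
\end{equation}
where $\theta(x)=\prod_{k\ge0}(1-q^{2k}x)(1-q^{2k+2}/x)$. They called such a
process a \textit{permanental-determinantal point process} (PDPP). They also
noted that the analogue of \eqref{eq:Borchardt} fails on $\A_q$, and raised
the problem of general multiply connected domains
\cite[Section 4, (10)]{KS22}.

Since then, Zhu and Guo \cite{ZG26} have proved central limit theorems for the
zeros of \eqref{eq:Laurent} with $r=q$. Fang, Guo, Hou and Zhou \cite{FGHZ26},
extending work of Krishnapur \cite{Kri09}, have realized the invariant weighted
Bergman DPPs on $\D$ as zero sets of non-Gaussian functions. Abreu \cite{Abr26}
has shown that the example of Peres and Vir\'ag is essentially the only GAF on
a plane domain with determinantal zeros (see Remark \ref{rem:Abreu}). We know of
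no extension of \eqref{eq:KS} to higher connectivity, and of no result that
relates the law of these zeros to the Bergman DPP of a multiply connected
domain. This paper provides both.

Throughout, $D$ is a \textit{finite bordered surface}. By this we mean a
relatively compact connected open subset of a noncompact Riemann surface, which
is bounded by finitely many disjoint real-analytic Jordan curves and lies on one
side of each. We fix smooth cycles $\gamma_1,\dots,\gamma_g$ in $D$ that form a
basis of $H_1(D,\Z)$. We also fix a holomorphic 1-form $\eta$ without zeros on
the ambient surface \cite[\S26]{For81}, and use its primitives as local
coordinates. Then the derivative $f'=\partial f/\eta$, the arc length $|\eta|$,
the area $m$ and the Laplacian $\Delta$ are globally defined. For a plane domain
one takes $\eta=dz$, and $g$ is the number of holes. We write $\OD$ for the
functions holomorphic in a neighborhood of $\overline D$.

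Let $\cU$ be the space of real-valued real-analytic functions on $\partial D$.
We identify $u\in\cU$ with its harmonic extension, which by reflection is
harmonic in a neighborhood of $\overline D$. The weighted Hardy space $H^2_u(D)$
is the completion of $\OD$ for the inner product
\[
\langle f,h\rangle_u=\frac1{2\pi}\int_{\partial D}f\,\overline h\,e^u\,|\eta|,
\]
regarded as usual as a space of holomorphic functions on $D$. Its reproducing
kernel $S_u(z,w)$ is the \textit{weighted Szeg\H{o} kernel} \cite{Neh52}, and
$X_u$ denotes the GAF with covariance $S_u$. The \textit{periods} of $u$ are
\[
p(u)=(p_1(u),\dots,p_g(u)),\qquad
p_j(u)=\frac1{2\pi\ii}\int_{\gamma_j}\partial u
=\frac1{4\pi}\int_{\gamma_j}*du\ \in\R.
\]
The map $p:\cU\to\R^g$ is onto, because a noncompact Riemann surface carries
holomorphic 1-forms with arbitrary periods \cite[\S28]{For81}. We fix a linear
map $t\mapsto u_t$ with $p(u_t)=t$, and abbreviate $S_t=S_{u_t}$ and
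$X_t=X_{u_t}$.

By Lemma \ref{lem:gauge} below, the law of $\cZ_{X_u}$ depends only on the class
$t$ of $p(u)$ in the torus $\T^g=\R^g/\Z^g$. We denote this law by $\bP_t$.
Thus the family $\{\bP_t\}_{t\in\T^g}$ covers all the weights $e^u$, $u\in\cU$.

\subsection{Correlation functions of the zero point process}

For $a\in D$ take $b_a\in\OD$ with a simple zero at $a$ and no other zero in
$\overline D$, and put
\[
\omega(a)=p\big(\log|b_a|^2\big|_{\partial D}\big)\bmod\Z^g .
\]
The map $\omega:D\to\T^g$ does not depend on the choice of $b_a$.

For a plane domain, let $\gamma_j$ wind once counterclockwise around the $j$th
hole, and let $a_j$ be an interior point of that hole. Then we may take
\begin{equation}
e^{u_t(z)}=\prod_{j=1}^g|z-a_j|^{2t_j},
\label{eq:planeweight}
\end{equation}
and $\omega_j$ is the harmonic measure of the $j$th inner boundary curve, by
\eqref{eq:omegaG} below.

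\begin{thm}\label{thm:PDPP}
On every finite bordered surface $D$ and for every $t\in\T^g$, the process
$\bP_t$ is a PDPP. For $n\in\N$ and $z_1,\dots,z_n\in D$, its correlation
function is
\begin{equation}
\rho^n_D(z_1,\dots,z_n;t)
=\per_{1\le i,j\le n}\big[S_s(z_i,z_j)\big]\,
\det_{1\le i,j\le n}\big[S_{-s}(z_i,z_j)\big],
\label{eq:PDPP}
\end{equation}
where $s\in\R^g$ is any representative of $t+\omega(z_1)+\dots+\omega(z_n)$.
\end{thm}
\noindent
See Section \ref{sec:pfPDPP} for the proof.

\begin{rem}\label{rem:annulus}
On $\A_q$ take $u_t=t\log|z|^2$. Then
\begin{equation}
S_t=S_{\A_q}(\cdot,\cdot;r)\quad\text{with } r=q^{2t+1},
\qquad \omega(z)=\frac{\log|z|}{\log q}.
\label{eq:dictionary}
\end{equation}
So $S_s$ and $S_{-s}$ have the weight parameters $rP$ and $q^2/(rP)$. By the
Frobenius determinant formula \cite[Section 3.2]{KS22}, the quantity
$\theta(-x)\det[S_{\A_q}(z_i,z_j;x)]/\theta(-xP)$ is independent of $x>0$. We
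compare $x=rP$ with $x=q^2/(rP)$ and use $\theta(q^2/x)=\theta(x)$ to get
\[
\det[S_{-s}(z_i,z_j)]=\frac{\theta(-r)}{\theta(-rP^2)}\det[S_s(z_i,z_j)].
\]
Hence \eqref{eq:KS} is the case $D=\A_q$ of \eqref{eq:PDPP}. The effect of its
theta prefactor is to invert the weight in the determinant.
\end{rem}

\subsection{Average over the weight and the Bergman DPP}

The \textit{Bergman kernel} $K_D$ is the reproducing kernel of the holomorphic
functions in $L^2(D,m/\pi)$. The \textit{Bergman DPP}, with law $\bP_{K_D}$, has
the correlation functions $\det[K_D(z_i,z_j)]$. It does not depend on $\eta$,
since $f\mapsto f\eta$ identifies the Bergman space with the square-integrable
holomorphic 1-forms. In particular it is conformally invariant.

When the permanent and the determinant carry mutually inverse weights, as in
\eqref{eq:PDPP}, Borchardt's identity holds on average.

\begin{thm}\label{thm:Borchardt}
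For $n\in\N$ and $z_1,\dots,z_n,w_1,\dots,w_n\in D$,
\begin{equation}
\int_{\T^g}\per_{1\le i,j\le n}\big[S_t(z_i,w_j)\big]
\det_{1\le i,j\le n}\big[S_{-t}(z_i,w_j)\big]\,dt
=\det_{1\le i,j\le n}\big[K_D(z_i,w_j)\big].
\label{eq:avBorchardt}
\end{equation}
Here the integrand is $\Z^g$-periodic and $dt$ is the uniform probability
measure.
\end{thm}

The shift from $t$ to $s$ in \eqref{eq:PDPP} preserves $dt$. This leads to our
main result.

\begin{thm}\label{thm:main}
Let $D$ be a finite bordered surface. Draw $t$ uniformly from $[0,1]^g$ and,
given $t$, draw the GAF $X_t$. Then its zeros form the Bergman DPP of $D$:
\[
\int_{\T^g}\bP_t\,dt=\bP_{K_D}.
\]
\end{thm}
\noindent
Both theorems are proved in Section \ref{sec:pfmain}. For $g=0$ they reduce to
\eqref{eq:Borchardt} and to the theorem of Peres and Vir\'ag. For a plane domain,
one chooses independent uniform exponents in \eqref{eq:planeweight}. For the
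annulus, the zeros of \eqref{eq:Laurent} form the Bergman DPP when $\log r$ is
uniform on an interval of length $2\log(1/q)$.

\begin{rem}\label{rem:Abreu}
The randomization cannot be dropped. Abreu \cite[Theorem 1.1]{Abr26} considered
GAFs $X$ on a plane domain for which $(X,X',X'')$ has a nondegenerate covariance
at every point. He proved that if the zeros form a DPP with a hermitian kernel,
then the first intensity is $|\varphi'|^2/(1-|\varphi|^2)^2$ for an injective
holomorphic map $\varphi$ into $\D$. If this intensity were $K_D(z,z)$, then
$K_D(z,w)=\varphi'(z)\overline{\varphi'(w)}
(1-\varphi(z)\overline{\varphi(w)})^{-2}$.
Every function in the Bergman space would then have a primitive, which is false
for $1/(z-a_1)$. So no single such GAF gives the Bergman DPP of a plane domain
with a hole.
\end{rem}

\subsection{Recovery of the weight from the zeros}

Theorem \ref{thm:main} has a converse, which identifies each individual $\bP_t$.
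It involves the sum of $\omega$ over the points of a configuration, and this sum
has to be regularized.

Near $\partial D$ the map $\omega$ has a harmonic $\R^g$-valued lift
$\widetilde\omega$ that vanishes on $\partial D$ (Section \ref{sec:Green}). Let
$\delta\in C^\infty(\overline D)$ be positive in $D$, and zero with nonzero
gradient on $\partial D$. Let $\psi:[0,\infty)\to[0,1]$ be smooth, equal to $1$
on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\eps>0$ put
\[
\beta_\eps=\psi(\delta/\eps)\,\widetilde\omega,\qquad
\omega_\eps=\omega-\beta_\eps,\qquad
\nu_\eps=-\frac1{4\pi}(\Delta\beta_\eps)\,m .
\]
The map $\omega_\eps:D\to\T^g$ vanishes on $\{\delta\le\eps\}$ and equals
$\omega$ on $\{\delta\ge2\eps\}$. The $\R^g$-valued measure $\nu_\eps$ is carried
by $\{\eps\le\delta\le2\eps\}$. For a locally finite configuration $\xi$ in $D$
we define, in $\T^g$,
\begin{equation}
A_\eps(\xi)=\int_D\log S_0(z,z)\,\nu_\eps(dz)-\sum_{z\in\xi}\omega_\eps(z),
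\qquad
A(\xi)=\lim_{k\to\infty}A_{2^{-k}}(\xi),
\label{eq:Abel}
\end{equation}
whenever the limit exists. We call $A$ the \textit{regularized Abel sum}. Its
definition does not involve $t$.

\begin{thm}\label{thm:conditional}
Let $D$ be a finite bordered surface.
\begin{description}
\item{\rm (i)} For every $t\in\T^g$, we have $A=t$ almost surely under $\bP_t$.
In particular the laws $\bP_t$, $t\in\T^g$, are mutually singular.
\item{\rm (ii)} Under $\bP_{K_D}$ the variable $A$ is uniform on $\T^g$, and
\[
\bP_t=\bP_{K_D}(\,\cdot\mid A=t),\qquad t\in\T^g .
\]
More precisely, $\{\bP_t\}$ is the unique version of this conditional law that
is weakly continuous in $t$.
\item{\rm (iii)} For every $t$ and every relatively compact Borel set
$V\subset D$, $\bP_t$-almost surely
\[
\sum_{z\in\xi\cap V}\omega(z)=A(\xi|_{D\setminus V})-t .
\]
Thus the zeros outside $V$ determine the sum of $\omega$ over the zeros inside.
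\end{description}
\end{thm}
\noindent
Section \ref{sec:pfcond} contains the proof.

\begin{rem}
Part (iii) is a rigidity property in the sense of Ghosh and Peres \cite{GP17}.
We follow their idea of using linear statistics of small variance, and we bound
the variance by the method of Sodin and Tsirelson \cite{ST04}. On the disk, a
regularized product over the zeros already occurs in \cite[Theorem 6]{PV05}.
\end{rem}

\subsection{Moduli of the zeros on an annulus}

On the disk the moduli of the zeros are independent, so the number of zeros in a
centered disk is a sum of independent Bernoulli variables \cite{PV05}. Katori and
Shirai asked for a comparable representation on $\A_q$ and for central limit
theorems \cite[Section 4, (7)]{KS22}. The second question was answered in
\cite{ZG26}. Theorem \ref{thm:conditional} allows us to answer the first, for
every $r$.

\begin{thm}\label{thm:moduli}
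Let $q\in(0,1)$ and $r>0$. Let $R_n$, $n\in\Z\setminus\{0\}$, be independent
random variables with densities $2nx^{2n-1}/(1-q^{2n})$ on $(q,1)$. Almost surely
the product below converges to a positive limit, and there is a unique
$R_0\in(q,1)$ such that
\begin{equation}
\sqrt r\,R_0\prod_{n=1}^\infty\frac{R_nR_{-n}}{q}\ \in\ \{q^k:k\in\Z\}.
\label{eq:product}
\end{equation}
The moduli of the zeros of \eqref{eq:Laurent}, as a point process on $(q,1)$,
have the same law as $\{R_n\}_{n\in\Z}$.
\end{thm}
\noindent
This is proved in Section \ref{sec:pfmoduli}.

\begin{rem}
For $q<a<b<1$, the number $N$ of zeros in $\{a<|z|<b\}$ is therefore distributed
as $I_0+\sum_{n\ne0}I_n$. Here $I_0\in\{0,1\}$, and the $I_n$, $n\neq 0$, are
independent Bernoulli variables with means $(b^{2n}-a^{2n})/(1-q^{2n})$. Let $M$
and $v$ be the mean and variance of $\sum_{n\ne0}I_n$. By the Berry--Esseen
theorem, the Kolmogorov distance from $(N-M)/\sqrt v$ to the standard normal law
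is at most $C/\sqrt v$, with $C$ independent of $q,r,a,b$.
\end{rem}

\subsection{Infinite connectivity}

Let $W$ be a Riemann surface with a Green function, and fix $o\in W$. The
\textit{characters} $\chi:H_1(W,\Z)\to U(1)$ form a compact group. Let
$H^2(W,\chi)$ consist of the multivalued holomorphic functions $f$ that are
multiplied by $\chi(\gamma)$ along each cycle $\gamma$, and for which $|f|^2$ has
a harmonic majorant. The squared norm of $f$ is the value at $o$ of the least such
majorant. If this space is nonzero and $\{e_k\}$ is an orthonormal basis, then
$X_\chi=\sum_k\zeta_ke_k$ is a multivalued GAF with a well-defined zero set
in $W$.

The surface $W$ is of \textit{Parreau--Widom type} if $H^2(W,\chi)\ne\{0\}$ for
all $\chi$. By Widom's theorem the same class is obtained if $H^2$ is replaced by
$H^1$ or by $H^\infty$ \cite{Wid71}, \cite[Chapter V]{Has83}. The class includes
infinitely connected plane domains and surfaces of infinite genus.

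\begin{thm}\label{thm:Widom}
Let $W$ be of Parreau--Widom type. If $\chi$ is drawn from the Haar probability
measure, then the zeros of $X_\chi$ form the Bergman DPP of $W$.
\end{thm}
\noindent
We deduce this from Theorem \ref{thm:main} in Section \ref{sec:pfWidom}.

\begin{rem}
The hypothesis cannot be weakened. For the statement to make sense, $H^2(W,\chi)$
must be nonzero for almost every $\chi$. Every character is then a product of two
characters with nonzero $H^2$. Hence $H^1(W,\chi)\ne\{0\}$ for all $\chi$, and
$W$ is of Parreau--Widom type.
\end{rem}

The rest of the text has the following plan. Section \ref{sec:prelim} collects
what we need about kernels and zero point processes. Section \ref{sec:proofs}
proves the theorems in the order in which they were stated, and Section
\ref{sec:concluding} lists some open problems. Appendix \ref{sec:Suita} records a
consequence of Theorem \ref{thm:Borchardt} in function theory.

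\section{Preliminaries}\label{sec:prelim}
\subsection{Szeg\H{o} and Garabedian kernels}

We orient $\partial D$ positively and put $\tau=\eta/|\eta|$ on it. This is a
real-analytic function of modulus one. The next lemma is classical (see
\cite{Neh52} and \cite[Chapter VI]{Fay73}); we include a short proof.

\begin{lem}\label{lem:Garabedian}
Let $u\in\cU$ and $w\in D$. Then $S_u(\cdot,w)\in\OD$. Moreover there is a
function $L_u(\cdot,w)$, meromorphic near $\overline D$, whose only pole is a
simple one at $w$, such that $L_u(\cdot,w)\eta$ has residue $1$ at $w$ and
\begin{equation}
\overline{L_u(z,w)}\,|\eta|=\frac1{\ii}\,S_u(z,w)\,e^{u(z)}\,\eta,
\qquad z\in\partial D .
\label{eq:SL}
\end{equation}
\end{lem}
\begin{proof}
The Euler characteristic of $D$ is $1-g$, so its Schottky double is a compact
Riemann surface of genus $g$. Since $\eta$ has no zeros, the total winding number
of $\tau$ along $\partial D$ is $1-g$ by the Poincar\'e--Hopf theorem. Hence the
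real-analytic function $T=\ii\,e^u/\tau$ has total winding number $g-1$.

We use $T$ as a transition function between the two halves of the double. This
defines a holomorphic line bundle of degree $g-1$. Its meromorphic sections are
the pairs $(f,h)$ of functions meromorphic near $\overline D$ with
$f=T\overline h$ on $\partial D$. By the Riemann--Roch theorem there is a nonzero
pair in which $h$ is holomorphic, and $f$ is holomorphic except for at most a
simple pole at $w$. Let $c$ be the residue of $f\eta$ at $w$. For
$\varphi\in\OD$,
\[
\langle\varphi,h\rangle_u
=\frac1{2\pi\ii}\int_{\partial D}\varphi f\eta=c\,\varphi(w).
\]
The choice $\varphi=h$ shows that $c\neq0$. After replacing $(f,h)$ by
$(f/c,h/\overline c)$ we have $c=1$. Then $h=S_u(\cdot,w)$, and
$L_u(\cdot,w)=f$ satisfies \eqref{eq:SL}.
\end{proof}

The function $L_u$ is the weighted \textit{Garabedian kernel}. The poles cancel
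in $L_u(\cdot,w)-L_v(\cdot,w)$, so this difference lies in $\OD$. We write
$(L_u-L_v)(z,w)$ for its value at $z$, including the case $z=w$.

\begin{lem}\label{lem:gauge}
Let $u,v\in\cU$ and $p(v)-p(u)\in\Z^g$. Then $v=u+\log|h|^2$ for some $h\in\OD$
without zeros in $\overline D$, and
\begin{equation}
S_v(z,w)=\frac{S_u(z,w)}{h(z)\overline{h(w)}},\qquad
L_v(z,w)=\frac{h(z)}{h(w)}\,L_u(z,w).
\label{eq:gauge}
\end{equation}
Consequently the law of $\cZ_{X_u}$ and the product
$\per[S_u(z_i,w_j)]\det[S_{-u}(z_i,w_j)]$ depend only on $p(u)\bmod\Z^g$.
\end{lem}
\begin{proof}
The function $\exp\int\partial(v-u)$ is single-valued, and a constant multiple of
it serves as $h$. Multiplication by $h$ maps $H^2_v(D)$ isometrically onto
$H^2_u(D)$. This gives the first formula, and \eqref{eq:SL} gives the second.
Thus $X_v$ has the law of $X_u/h$. In the product, the factors coming from the
permanent cancel those coming from the determinant.
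\end{proof}

\begin{lem}\label{lem:smooth}
Fix $w\in D$. On each finite-dimensional subspace of $\cU$, the maps
$u\mapsto S_u(\cdot,w)$ and $u\mapsto(L_u-L_0)(\cdot,w)$ are $C^\infty$ with
values in $H^2_0(D)$.
\end{lem}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\partial D,|\eta|)$ onto the
unweighted space $H^2_0(D)$. The reproducing property gives
$\Pi(e^uS_u(\cdot,w))=S_0(\cdot,w)$. The operator $f\mapsto\Pi(e^uf)$ on
$H^2_0(D)$ is self-adjoint, bounded below by $\min e^u$, and smooth in $u$ for the
operator norm. Its inverse is therefore smooth in $u$ too. This proves the first
claim, and the second follows from \eqref{eq:SL}.
\end{proof}

\subsection{Green function, Bergman kernel and the map $\omega$}
\label{sec:Green}

Let $G(z,w)>0$ be the Green function of $D$, with singularity $-\log|z-w|$. It is
symmetric and extends across $\partial D$ by reflection. The classical formula
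$K_D=-2\partial_z\partial_{\overline w}G$ \cite{SS54} therefore shows that
$K_D(\cdot,w)\in\OD$ for $w\in D$.

The harmonic extension of $\log|b_a|^2|_{\partial D}$ is
\begin{equation}
\log|b_a|^2+2G(\cdot,a).
\label{eq:ext}
\end{equation}
The first term has integer periods. Hence
\begin{equation}
\omega_j(a)=\frac1{2\pi}\int_{\gamma_j}*dG(\cdot,a)\bmod\Z,
\label{eq:omegaG}
\end{equation}
where $\gamma_j$ may be replaced by any homologous cycle that avoids $a$. In
particular $\omega$ is smooth. For fixed cycles and $a$ near $\partial D$, the
real number on the right of \eqref{eq:omegaG} is harmonic in $a$ up to the
boundary and vanishes there. This is the lift $\widetilde\omega_j(a)$. Writing
$\|\cdot\|$ for the distance to $0$ in $\T^g$, we obtain
\begin{equation}
\|\omega(a)\|\le C\delta(a),\qquad a\in D.
\label{eq:omegasmall}
\end{equation}

\subsection{Conditional and dual Szeg\H{o} kernels}

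Given a reproducing kernel $S$, let $S^{z_1,\dots,z_n}$ be the kernel of the
subspace of functions that vanish at $z_1,\dots,z_n$. It is the covariance of the
GAF conditioned to vanish at these points.

\begin{lem}\label{lem:dual}
Let $z_1,\dots,z_n\in D$ be distinct, and put $B=b_{z_1}\cdots b_{z_n}$. For
$u\in\cU$, define $v\in\cU$ by $v=u+\log|B|^2$ on $\partial D$. Then
\begin{gather}
S_u^{z_1,\dots,z_n}(z,w)=B(z)\overline{B(w)}\,S_v(z,w),
\label{eq:cond}\\
\det[S_u(z_i,z_j)]\,\det[S_{-v}(z_i,z_j)]=\prod_{k=1}^n|B'(z_k)|^2 .
\label{eq:dual}
\end{gather}
\end{lem}
\noindent
On the annulus, \eqref{eq:cond} is the formula of McCullough and Shen \cite{MS94}.
Identity \eqref{eq:dual} is an $n$-point form of Widom's duality between inverse
weights \cite{Wid69}. It takes the place of the determinant formulas of Frobenius
and Fay \cite{Fay73}.
\begin{proof}
Multiplication by $B$ maps $H^2_v(D)$ isometrically onto the subspace of
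$H^2_u(D)$ of functions vanishing at $z_1,\dots,z_n$. This gives \eqref{eq:cond}.

Put $f_j=BL_u(\cdot,z_j)$. Then $f_j\in\OD$ and $f_j(z_i)=\delta_{ij}B'(z_j)$.
For $\varphi\in\OD$, \eqref{eq:SL} and the residue theorem give
\[
\langle\varphi,f_j\rangle_{-v}
=\frac1{2\pi\ii}\int_{\partial D}\frac{\varphi\,S_u(\cdot,z_j)}{B}\,\eta
=\sum_{k=1}^n\frac{\varphi(z_k)S_u(z_k,z_j)}{B'(z_k)} .
\]
For $\varphi=S_{-v}(\cdot,z_i)$ the left side is $\overline{f_j(z_i)}$. Hence
\[
\sum_{k=1}^nS_{-v}(z_k,z_i)\,\frac1{B'(z_k)}\,S_u(z_k,z_j)
=\delta_{ij}\overline{B'(z_j)},
\]
and \eqref{eq:dual} follows by taking determinants.
\end{proof}

\subsection{Zero point processes of GAFs}

We use three known facts. They are stated in the literature for plane domains, and
carry over to surfaces by working in local coordinates.

\begin{prop}\label{prop:GAF}
Let $X$ be a GAF with covariance $S\not\equiv0$ on a connected surface.
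\begin{description}
\item{\rm (i)} {\rm(\cite[Corollary 3.4.2]{HKPV09}, \cite[Proposition 6.1]{Shi12})}
If $\det[S(z_i,z_j)]>0$ for all distinct $z_1,\dots,z_n$, then the $n$-point
correlation function of $\cZ_X$ is
\[
\per\big[(\partial_z\partial_{\overline w}S^{z_1,\dots,z_n})(z_i,z_j)\big]
\big/\det[S(z_i,z_j)].
\]
\item{\rm (ii)} {\rm(\cite[Lemma 3.5.2]{HKPV09})}
If $S(z,z)S(w,w)>0$, then
\[
\mathrm{Cov}\big(\log|X(z)|^2,\log|X(w)|^2\big)=\sum_{k\ge1}\frac{\kappa^k}{k^2},
\qquad \kappa=\frac{|S(z,w)|^2}{S(z,z)S(w,w)}.
\]
\item{\rm (iii)} {\rm(see \cite{Shi12})}
If the covariance kernels of GAFs $X_k$ converge to $S$ locally uniformly, then
$\cZ_{X_k}\to\cZ_X$ in law for the vague topology.
\end{description}
\end{prop}
\noindent
Part (iii) combines the tightness given by locally bounded variances with
Hurwitz's theorem. The $X_k$ may be defined on subdomains that exhaust the
surface. By Montel's theorem it is enough that the kernels be locally uniformly
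bounded and converge pointwise. In particular, Lemma \ref{lem:smooth} shows that
$t\mapsto\bP_t$ is weakly continuous.

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:PDPP}}\label{sec:pfPDPP}

Let $z_1,\dots,z_n$ be distinct, and apply Lemma \ref{lem:dual} with $u=u_t$. By
\eqref{eq:dual} the Gram determinant $\det[S_u(z_i,z_j)]$ is nonzero, hence
positive. Since $B(z_i)=0$, \eqref{eq:cond} gives
\[
(\partial_z\partial_{\overline w}S_u^{z_1,\dots,z_n})(z_i,z_j)
=B'(z_i)\overline{B'(z_j)}\,S_v(z_i,z_j).
\]
Proposition \ref{prop:GAF} (i) and \eqref{eq:dual} now yield
\[
\rho^n_D(z_1,\dots,z_n;t)
=\frac{\per[S_v(z_i,z_j)]\prod_k|B'(z_k)|^2}{\det[S_u(z_i,z_j)]}
=\per[S_v(z_i,z_j)]\det[S_{-v}(z_i,z_j)].
\]
By the definition of $\omega$, we have $p(v)=t+\sum_k\omega(z_k)$ in $\T^g$.
Lemma \ref{lem:gauge} therefore allows us to replace $v$ by $u_s$. \qed

\subsection{Proofs of Theorems \ref{thm:Borchardt} and \ref{thm:main}}
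\label{sec:pfmain}
\subsubsection{Products of dual kernels as derivatives on the torus}

For $\phi\in\cU$ and $f\in\OD$ we write
\[
I_\phi[f]=\frac1{2\pi\ii}\int_{\partial D}\phi\,f\,\eta .
\]

\begin{lem}\label{lem:variation}
For $u,\phi\in\cU$ and $w,w'\in D$, possibly equal,
\begin{align}
I_\phi\big[S_u(\cdot,w)S_{-u}(\cdot,w')\big]
&=\frac{d}{dx}\Big|_{x=0}\overline{(L_{u+x\phi}-L_u)(w',w)},
\label{eq:variation}\\
I_\phi\big[K_D(\cdot,w)\big]&=\overline{\phi'(w)},
\label{eq:IK}
\end{align}
where $x$ is a real variable.
\end{lem}
\begin{proof}
Put $v=u+x\phi$ and $f=(L_v-L_u)(\cdot,w)\in\OD$. The reproducing property in
$H^2_{-u}(D)$ and \eqref{eq:SL} give
\begin{align*}
\overline{f(w')}=\langle S_{-u}(\cdot,w'),f\rangle_{-u}
&=\frac1{2\pi\ii}\int_{\partial D}
S_{-u}(\cdot,w')\big(e^{x\phi}S_v(\cdot,w)-S_u(\cdot,w)\big)\eta\\
&=\frac1{2\pi\ii}\int_{\partial D}
(e^{x\phi}-1)\,S_v(\cdot,w)S_{-u}(\cdot,w')\,\eta .
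\end{align*}
The last step is Cauchy's theorem for the holomorphic function
$S_{-u}(\cdot,w')(S_v-S_u)(\cdot,w)$. We divide by $x$ and let $x\to0$, using
Lemma \ref{lem:smooth}, to obtain \eqref{eq:variation}.

Since $\phi$ is real and harmonic, we have $\phi'\in\OD$ and
$\overline\partial\phi=\overline{\phi'}\,\overline\eta$. Also
$\overline\eta\wedge\eta=2\ii\,m$. By Stokes' theorem,
\[
I_\phi[K_D(\cdot,w)]
=\frac1\pi\int_DK_D(z,w)\overline{\phi'(z)}\,m(dz)=\overline{\phi'(w)}.
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:key}
Let $w_1,\dots,w_n\in D$ be distinct. There are real-linear maps
$\ell_j:\cU\to\C$, functions $\Lambda_{ij}\in C^\infty(\T^g)$, and maps
$\mu:D\to\C^g$ and $c_j:D\to\C$, such that for all $z\in D$, $t\in\R^g$ and
$1\le i,j\le n$,
\begin{multline}
e^{\ell_i(u_t)-\ell_j(u_t)}S_t(z,w_i)S_{-t}(z,w_j)\\
=\big(\mu(z)\cdot\nabla_t+c_j(z)-c_i(z)\big)\Lambda_{ij}(t)
+\delta_{ij}K_D(z,w_j).
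\label{eq:key}
\end{multline}
\end{lem}
\noindent
In the language of theta functions, relations of this kind are degenerate cases of
Fay's trisecant identity. For $i=j$ compare \cite[Corollary 2.12]{Fay73} and
\cite{Hej72}, where the case $n=1$ of Theorem \ref{thm:Borchardt} is implicit. The
following proof uses only Lemma \ref{lem:variation}.
\begin{proof}
Fix $o\in D$ and a path in $D$ from $o$ to each $w_j$. For $u\in\cU$ put
$\ell_j(u)=\overline{\int_o^{w_j}\partial u}$, and define
\begin{align*}
\lambda_{ij}(u)&=e^{\ell_i(u)-\ell_j(u)}\,\overline{L_u(w_j,w_i)},
\qquad i\ne j,\\
\lambda_{jj}(u)&=\overline{(L_u-L_0)(w_j,w_j)}-\overline{u'(w_j)}.
\end{align*}

We first check that these quantities depend only on $p(u)\bmod\Z^g$. Let
$v=u+\log|h|^2$ as in Lemma \ref{lem:gauge}. Then
$e^{\ell_j(v)-\ell_j(u)}=\overline{h(w_j)/h(o)}$, so \eqref{eq:gauge} gives
$\lambda_{ij}(v)=\lambda_{ij}(u)$ for $i\ne j$. Since $L_u(\cdot,w)\eta$ has
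residue $1$, \eqref{eq:gauge} also gives
\[
(L_v-L_u)(w,w)=\frac{h'(w)}{h(w)}=(v-u)'(w),
\]
so that $\lambda_{jj}(v)=\lambda_{jj}(u)$. Therefore
$\lambda_{ij}(u)=\Lambda_{ij}(p(u))$, where $\Lambda_{ij}(t)=\lambda_{ij}(u_t)$ is
$\Z^g$-periodic. It is smooth by Lemma \ref{lem:smooth}.

Next we differentiate the equality
$\lambda_{ij}(u_t+x\phi)=\Lambda_{ij}(t+xp(\phi))$ at $x=0$. By
\eqref{eq:variation}, and by \eqref{eq:IK} when $i=j$, every $\phi\in\cU$ satisfies
\begin{multline}
e^{\ell_i(u_t)-\ell_j(u_t)}I_\phi\big[S_t(\cdot,w_i)S_{-t}(\cdot,w_j)\big]\\
=\big(p(\phi)\cdot\nabla_t+\ell_j(\phi)-\ell_i(\phi)\big)\Lambda_{ij}(t)
+\delta_{ij}I_\phi\big[K_D(\cdot,w_j)\big].
\label{eq:keyphi}
\end{multline}

Given $z\in D$, write $L_0(\cdot,z)=\phi_1+\ii\,\phi_2$ on $\partial D$, with
$\phi_1,\phi_2\in\cU$. By the residue theorem,
$I_{\phi_1}[f]+\ii\,I_{\phi_2}[f]=f(z)$ for $f\in\OD$. We add \eqref{eq:keyphi} for
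$\phi_1$ to $\ii$ times \eqref{eq:keyphi} for $\phi_2$. The result is
\eqref{eq:key}, with
\[
\mu(z)=p(\phi_1)+\ii\,p(\phi_2),\qquad
c_j(z)=\ell_j(\phi_1)+\ii\,\ell_j(\phi_2).\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:Borchardt}}

Periodicity was shown in Lemma \ref{lem:gauge}. If two of the $w_j$ coincide, both
sides of \eqref{eq:avBorchardt} vanish, so we assume that they are distinct.

For any two $n\times n$ matrices,
\begin{equation}
\per[a_{kj}]\,\det[b_{kj}]
=\sum_{\sigma\in\mathfrak S_n}\det_{1\le k,j\le n}\big[a_{k\sigma(j)}b_{kj}\big].
\label{eq:perdet}
\end{equation}
Indeed, the right side is
$\sum_{\sigma,\sigma'}\mathrm{sgn}(\sigma')
\prod_ka_{k\,\sigma\sigma'(k)}b_{k\,\sigma'(k)}$,
and for fixed $\sigma'$ the product $\sigma\sigma'$ runs over $\mathfrak S_n$.

We take $a_{kj}=S_t(z_k,w_j)$ and $b_{kj}=S_{-t}(z_k,w_j)$. In the term indexed by
$\sigma$, we multiply the $j$th column by
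$e^{\ell_{\sigma(j)}(u_t)-\ell_j(u_t)}$. These factors have product $1$, so the
determinant is unchanged. Introduce the following vectors in $\C^n$, where
$\alpha\in\Z^g$:
\[
\mathbf K_j=\big(K_D(z_k,w_j)\big)_k,\qquad
\mathbf c_j=\big(c_j(z_k)\big)_k,\qquad
\mathbf d(\alpha)=\big(2\pi\ii\,\alpha\cdot\mu(z_k)\big)_k .
\]
Note that $\mathbf d$ is additive in $\alpha$. By \eqref{eq:key} and the Fourier
expansion of $\Lambda_{\sigma(j)j}$, the $j$th column becomes
\begin{equation}
\delta_{\sigma(j)j}\mathbf K_j
+\sum_{\alpha\in\Z^g}\widehat\Lambda_{\sigma(j)j}(\alpha)\,
e^{2\pi\ii\,\alpha\cdot t}
\big(\mathbf d(\alpha)+\mathbf c_j-\mathbf c_{\sigma(j)}\big).
\label{eq:column}
\end{equation}
The Fourier coefficients decay rapidly. We may therefore expand the determinant
multilinearly and integrate over $\T^g$ term by term.

A term is specified by the set $J$ of columns taken from the series in
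\eqref{eq:column}, together with frequencies $\alpha_j$, $j\in J$. The term vanishes
unless $\sigma$ fixes every index outside $J$, and in that case $\sigma(J)=J$. Its
integral vanishes unless $\sum_{j\in J}\alpha_j=0$. When both conditions hold,
\[
\sum_{j\in J}\big(\mathbf d(\alpha_j)+\mathbf c_j-\mathbf c_{\sigma(j)}\big)=0 .
\]
If $J\neq\emptyset$, the columns indexed by $J$ are thus linearly dependent, and
the determinant is zero. Only the term with $J=\emptyset$ and $\sigma=\mathrm{id}$
remains. It equals $\det[\mathbf K_1,\dots,\mathbf K_n]$, which is the right side
of \eqref{eq:avBorchardt}. \qed

\subsubsection{Proof of Theorem \ref{thm:main}}

The mixture $\int\bP_t\,dt$ is well defined, since $t\mapsto\bP_t$ is weakly
continuous. By Tonelli's theorem its correlation functions are
$\int_{\T^g}\rho^n_D(z_1,\dots,z_n;t)\,dt$. For fixed $z_1,\dots,z_n$ we insert
\eqref{eq:PDPP} and change the variable from $t$ to $s=t+\sum_k\omega(z_k)$. Then
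Theorem \ref{thm:Borchardt} with $w_j=z_j$ gives
\[
\int_{\T^g}\rho^n_D(z_1,\dots,z_n;t)\,dt=\det[K_D(z_i,z_j)].
\]
By Hadamard's inequality these functions are at most $\prod_kK_D(z_k,z_k)$. The
number of points in a compact set therefore has exponential moments, and the
correlation functions determine the law. \qed

\subsection{Proof of Theorem \ref{thm:conditional}}\label{sec:pfcond}

In this subsection, $C$ and $c$ denote positive constants that do not depend on
$t$, $\eps$ or the points of $D$.

\subsubsection{A Jensen formula with values in the torus}

\begin{lem}\label{lem:Jensen}
For $u\in\cU$,
\begin{equation}
\int_Du\,d\nu_\eps=p(u).
\label{eq:nuperiod}
\end{equation}
If $f\not\equiv0$ is a locally uniform limit in $D$ of functions in $\OD$, then
\begin{equation}
\int_D\log|f|^2\,d\nu_\eps=\sum_{a:\,f(a)=0}\omega_\eps(a)\quad\text{in }\T^g,
\label{eq:Jensen}
\end{equation}
where zeros are counted with multiplicity.
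\end{lem}
\begin{proof}
Let $\partial_n$ be the outer normal derivative. The function $\beta_\eps$ equals
$\widetilde\omega$ near $\partial D$ and vanishes on $\partial D$. Green's formulas
therefore give
\begin{equation}
\int_Du\,d\nu_\eps
=-\frac1{4\pi}\int_{\partial D}u\,\partial_n\widetilde\omega\,|\eta|,
\qquad
\int_D2G(\cdot,a)\,d\nu_\eps=\beta_\eps(a).
\label{eq:Greens}
\end{equation}
Now insert the Poisson formula
$u(x)=-\frac1{2\pi}\int_{\partial D}u\,\partial_nG(x,\cdot)\,|\eta|$ into the
definition of $p(u)$. By the definition of $\widetilde\omega$ through
\eqref{eq:omegaG}, the result is the boundary integral in \eqref{eq:Greens}. This
proves \eqref{eq:nuperiod}.

Suppose that $f\in\OD$ has no zeros on $\partial D$, and let $a_1,\dots,a_k$ be its
zeros in $D$. Then $\log|f|^2=v-\sum_j2G(\cdot,a_j)$, where $v\in\cU$ and
$p(v)=\sum_j\omega(a_j)$ in $\T^g$. So \eqref{eq:Jensen} follows from
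\eqref{eq:nuperiod} and \eqref{eq:Greens}.

In general, let $f_k\to f$ with $f_k\in\OD$. After adding small constants, we may
assume that no $f_k$ vanishes on $\partial D$. We have $\log|f_k|\to\log|f|$ in
$L^1_{\rm loc}(D)$, and $\nu_\eps$ has a bounded density with compact support.
Hence the left side of \eqref{eq:Jensen} passes to the limit. So does the right
side, by Hurwitz's theorem, because $\omega_\eps$ is continuous and vanishes outside
a compact set.
\end{proof}

\subsubsection{Boundary estimates}

By \eqref{eq:gauge}, the quantity
\begin{equation}
F(z;t)=u(z)+\log S_u(z,z),\qquad t=p(u)\bmod\Z^g,
\label{eq:F}
\end{equation}
is a well-defined function on $D\times\T^g$. We also put
$\kappa_t(z,w)=|S_t(z,w)|^2/(S_t(z,z)S_t(w,w))$.

\begin{lem}\label{lem:boundary}
For all $t\in\T^g$ and $z,w\in D$,
\[
\kappa_t(z,w)\le2G(z,w)+C\delta(w),\qquad |F(z;t)-F(z;0)|\le C\delta(z).
\]
\end{lem}
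\begin{proof}
Since $S_u(z,z)=\sup\{|f(z)|^2:\|f\|_u\le1\}$, we have
$|\log S_u(z,z)-\log S_v(z,z)|\le\max_{\partial D}|u-v|$. With the maximum
principle and the linearity of $t\mapsto u_t$, this gives
\begin{equation}
|F(z;t)-F(z;t')|\le C\|t-t'\| .
\label{eq:Lip}
\end{equation}
Next we use \eqref{eq:cond} with the single point $w$, on the diagonal. Its left
side is $S_t(z,z)(1-\kappa_t(z,w))$. By \eqref{eq:ext} we obtain, for $z\ne w$,
\begin{equation}
\log\big(1-\kappa_t(z,w)\big)=-2G(z,w)+F(z;t+\omega(w))-F(z;t).
\label{eq:kappa}
\end{equation}
As $\kappa_t\le-\log(1-\kappa_t)$, the first estimate follows from \eqref{eq:Lip}
and \eqref{eq:omegasmall}.

Both $\kappa_t$ and $G$ are symmetric in $z$ and $w$. Hence \eqref{eq:kappa} implies
that, for all $z$, $w$ and $t$,
\begin{equation}
|F(z;t+\omega(w))-F(z;t)|=|F(w;t+\omega(z))-F(w;t)|\le C\delta(z).
\label{eq:step}
\end{equation}
It remains to find $N$ such that every $t\in\T^g$ has the form
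$\omega(w_1)+\dots+\omega(w_N)$. The second estimate then follows by applying
\eqref{eq:step} $N$ times.

The images of the differential of $\omega$, taken over all points of $D$, span
$\R^g$. Otherwise $x\cdot\widetilde\omega\equiv0$ near $\partial D$ for some nonzero
$x\in\R^g$. Then $x\cdot\nu_\eps=0$, which contradicts \eqref{eq:nuperiod} and the
surjectivity of $p$. Therefore the map $(w_1,\dots,w_g)\mapsto\sum_j\omega(w_j)$ is
a submersion at some point, and its image contains a ball. A sum of sufficiently
many copies of a ball is all of $\T^g$.
\end{proof}

\begin{lem}\label{lem:nu}
For small $\eps$, we have $|\nu_\eps|(D)\le C$ and
$\sup_z\int_DG(z,w)\,|\nu_\eps|(dw)\le C\eps$.
\end{lem}
\begin{proof}
The lift $\widetilde\omega$ is harmonic, has a bounded gradient, and is
$O(\delta)$. By the product rule,
$|\nu_\eps|\le C\eps^{-1}\mathbf 1_{\{\eps\le\delta\le2\eps\}}m$, which gives the
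first bound.

Fix $o\in D$ and put $G_o=G(\cdot,o)$. By Hopf's lemma, near $\partial D$ the
function $G_o$ is comparable to $\delta$ and $|\nabla G_o|\ge c$. The function
$\Phi=\eps(1-e^{-G_o/\eps})$ is superharmonic in $D$ and takes values in
$[0,\eps]$. On $\{\eps\le\delta\le2\eps\}$ it satisfies
\[
-\Delta\Phi=\eps^{-1}e^{-G_o/\eps}|\nabla G_o|^2\ge c\,\eps^{-1}.
\]
By the Riesz decomposition, the Green potential of $-\Delta\Phi/(2\pi)$ is at most
$\Phi\le\eps$. This gives the second bound.
\end{proof}

\subsubsection{Completion of the proof}

We may expand $X_t$ in an orthonormal basis contained in $\OD$. Hence
\eqref{eq:Jensen} applies almost surely to $f=X_t$. The law of
$\log(|X_t(z)|^2/S_t(z,z))$ does not depend on $z$. Let $H(z)$ be this variable
minus its mean. By \eqref{eq:nuperiod} we have $\int u_t\,d\nu_\eps=t$ and
$\nu_\eps(D)=0$. So \eqref{eq:Abel}, \eqref{eq:Jensen} and \eqref{eq:F} give, in
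$\T^g$,
\begin{align*}
t-A_\eps(\cZ_{X_t})
&=\int_D\big(u_t(z)+\log|X_t(z)|^2-\log S_0(z,z)\big)\,\nu_\eps(dz)\\
&=\int_D\big(F(z;t)-F(z;0)\big)\,\nu_\eps(dz)+\int_DH\,d\nu_\eps .
\end{align*}
The first integral is $O(\eps)$ by Lemmas \ref{lem:boundary} and \ref{lem:nu}. The
same lemmas and Proposition \ref{prop:GAF} (ii) give
\[
\bE\Big|\int_DH\,d\nu_\eps\Big|^2
\le\frac{\pi^2}{6}\iint\kappa_t(z,w)\,|\nu_\eps|(dz)\,|\nu_\eps|(dw)\le C\eps .
\]
Thus $\bE\|A_\eps(\cZ_{X_t})-t\|^2\le C\eps$. This is summable along
$\eps=2^{-k}$, which proves (i).

By (i) and Theorem \ref{thm:main}, for a Borel set $\mathcal E$ of configurations
and a Borel set $E\subset\T^g$,
\[
\bP_{K_D}(\mathcal E\cap\{A\in E\})=\int_E\bP_t(\mathcal E)\,dt .
\]
So $A$ is uniform and $\{\bP_t\}$ is a version of the conditional law. Two weakly
continuous versions agree for almost every $t$, hence for every $t$. This proves
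(ii).

Finally, $\omega_\eps=\omega$ on $V$ for small $\eps$. Hence
$A_\eps(\xi|_{D\setminus V})=A_\eps(\xi)+\sum_{z\in\xi\cap V}\omega(z)$, and (iii)
follows from (i). \qed

\subsection{Proof of Theorem \ref{thm:moduli}}\label{sec:pfmoduli}

We use \eqref{eq:dictionary} and the radial coordinate
$y=\log|z|/\log q\in(0,1)$, so that $\omega=y\bmod\Z$. Let $Y_n$, $n\in\Z$, be
independent, where $Y_n$ has a density proportional to $q^{2ny}$ on $(0,1)$. Then
$Y_0$ is uniform, and we may take $R_n=q^{Y_n}$ for $n\ne0$.

For $n\ge1$ the variable $Y_n'=1-Y_{-n}$ is an independent copy of $Y_n$, and
$\bE Y_n^2=O(n^{-2})$. Therefore
\[
\Sigma=\sum_{n\ge1}(Y_n-Y_n')
\]
converges almost surely and in $L^2$. Its law has no atoms, because $Y_1$ has a
density. The product in \eqref{eq:product} equals $q^\Sigma$. Thus $R_0=q^{y_0(t)}$,
where $y_0(t)$ is the fractional part of $-\frac12-t-\Sigma$, which is almost surely
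nonzero.

\medskip
\noindent\textit{Step 1: the moduli under the Bergman DPP.}
We use Kostlan's argument \cite{Kos92}, \cite[Section 4.7]{HKPV09}. Let
$\varphi\in C_c((0,1))$, viewed as a radial function on $\A_q$. The compression of
multiplication by $\varphi$ to the Bergman space is diagonal in the orthogonal basis
$\{z^{n-1}\}_{n\in\Z}$, with eigenvalues $\bE\varphi(Y_n)$. The expectation of
$\prod_{z\in\xi}(1+\varphi(z))$ under the Bergman DPP is the corresponding Fredholm
determinant, which is $\prod_n(1+\bE\varphi(Y_n))$. Hence the $y$-coordinates of the
Bergman DPP have the law of $\{Y_n\}_{n\in\Z}$.

\medskip
\noindent\textit{Step 2: the regularized Abel sum.}
Choose $\delta=y(1-y)$. The lift $\widetilde\omega$ equals $y$ near the outer circle
and $y-1$ near the inner circle. So $\beta_\eps$ is a function of $y$ with
\[
\beta_\eps(1-y)=-\beta_\eps(y),\qquad |\beta_\eps(y)|\le y,\qquad
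\beta_\eps(y)\to0\quad(\eps\to0).
\]
It follows that the conformal map $z\mapsto q/z$ changes the sign of $\nu_\eps$. The
same map preserves $|z|S_0(z,z)=\sum_n|z|^{2n+1}/(1+q^{2n+1})$. With
\eqref{eq:nuperiod} we obtain
\[
\int\log S_0(z,z)\,\nu_\eps(dz)=-\int\log|z|\,\nu_\eps(dz)=-\frac12 .
\]
Put $f_\eps(y)=y-\beta_\eps(y)$, so that $f_\eps(Y_{-n})=1-f_\eps(Y_n')$. The value of
$A_\eps$ on a configuration with $y$-coordinates $\{Y_n\}$ is then
\[
-\frac12-f_\eps(Y_0)-\sum_{n\ge1}\big(f_\eps(Y_n)-f_\eps(Y_n')\big)\bmod\Z .
\]
Almost surely the sum has only finitely many nonzero terms. Its squared
$L^2$-distance from $\Sigma$ is at most $2\sum_{n\ge1}\bE\beta_\eps(Y_n)^2$, which
tends to $0$ by dominated convergence. Since $A$ exists almost surely by Theorem
\ref{thm:conditional}, we conclude that
\begin{equation}
A=-\frac12-Y_0-\Sigma\bmod\Z .
\label{eq:Aannulus}
\end{equation}

\medskip
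\noindent\textit{Step 3: conditioning.}
The variable $Y_0$ is uniform and independent of $(Y_n)_{n\ne0}$. By
\eqref{eq:Aannulus}, $A$ is therefore independent of $(Y_n)_{n\ne0}$, and
$Y_0=y_0(A)$. Theorem \ref{thm:conditional} (ii) now shows that, for almost every
$t$, the $y$-coordinates under $\bP_t$ have the law of
$\{Y_n\}_{n\ne0}\cup\{y_0(t)\}$.

Both laws are weakly continuous in $t$. For the second one, this holds because every
function in $C_c((0,1))$ extends continuously to $\R/\Z$. Hence the two laws agree
for every $t$, that is, for every $r>0$. \qed

\subsection{Proof of Theorem \ref{thm:Widom}}\label{sec:pfWidom}

Choose a regular exhaustion of $W$ \cite[Chapter II]{AS60}. This is a sequence of
finite bordered surfaces $D_k\ni o$ with $\overline{D_k}\subset D_{k+1}$ and union
$W$, such that $W\setminus D_k$ has no compact component. The map
$H_1(D_k,\Z)\to H_1(W,\Z)$ is then injective. Since $U(1)$ is divisible, restriction
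of characters from $W$ to $D_k$ is onto. It therefore maps Haar measure to Haar
measure.

The harmonic measure of $D_k$ at $o$ has the form $e^{v_k}|\eta|/(2\pi)$, where $v_k$
is real-analytic on $\partial D_k$. For $f$ with character $\chi$ put
\[
\|f\|_k^2=\frac1{2\pi}\int_{\partial D_k}|f|^2e^{v_k}|\eta| .
\]
This is the norm of the Hardy space of $D_k$ with character $\chi$. Let $X_{k,\chi}$
be its GAF. Write $\chi(\gamma_j)=e^{2\pi\ii\,t_j}$ for a homology basis of $D_k$.
The function $\exp\int\partial u_t$ has no zeros and has character $\chi$ on $D_k$,
and its squared modulus is a constant multiple of $e^{u_t}$. Division by it identifies
this Hardy space with $H^2_{u_t+v_k}(D_k)$, up to a constant factor in the norm. So
the zeros of $X_{k,\chi}$ have the law $\bP_{t+p(v_k)}$ on $D_k$.

When $\chi$ is Haar distributed, $t+p(v_k)$ is uniform on the torus. Let
$\varphi\in C_c(W)$ be nonnegative. For large $k$, Theorem \ref{thm:main} gives
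\begin{equation}
\int\bE\Big[e^{-\int\varphi\,d\cZ_{X_{k,\chi}}}\Big]d\chi
=\sum_{n\ge0}\frac1{n!}\int\det[K_{D_k}(z_i,z_j)]
\prod_{j=1}^n\big(e^{-\varphi(z_j)}-1\big)\frac{m(dz_j)}{\pi}.
\label{eq:Laplace}
\end{equation}

To let $k\to\infty$ we use a theorem of Aronszajn \cite[Part I, \S9]{Aro50}. Suppose
that reproducing kernel Hilbert spaces are given on an increasing sequence of sets,
and that restriction maps each space contractively into the preceding one. Then the
kernels converge pointwise. Their limit is the kernel of the space of functions whose
restrictions lie in all the spaces with bounded norms, equipped with the limit of
these norms. The diagonals of the kernels decrease, so for holomorphic kernels the
convergence is locally uniform.

Applied to the Bergman spaces, this theorem gives $K_{D_k}\to K_W$. By Hadamard's
inequality and dominated convergence, the right side of \eqref{eq:Laplace} tends to
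the Laplace functional of the Bergman DPP of $W$.

Now fix $\chi$. We make all functions with character $\chi$ single-valued by dividing
them by one such function without zeros on $W$. This can be taken to be the
exponential of a primitive of a holomorphic 1-form with suitable periods. Since
$|f|^2$ is subharmonic, $\|f\|_k$ increases with $k$, and its limit is the norm of
$H^2(W,\chi)$. By Aronszajn's theorem, the covariance of $X_{k,\chi}$ converges
locally uniformly to that of $X_\chi$. The latter is not identically zero, by
hypothesis. Proposition \ref{prop:GAF} (iii) shows that the integrand on the left of
\eqref{eq:Laplace} converges to $\bE[\exp(-\int\varphi\,d\cZ_{X_\chi})]$ for every
$\chi$. In particular this limit is measurable in $\chi$. By bounded convergence, the
zeros of $X_\chi$ with Haar distributed $\chi$ have the Laplace functional of the
Bergman DPP. \qed

\section{Concluding Remarks}\label{sec:concluding}

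On a simply connected domain all boundary weights give the same zero point process,
and it is the Bergman DPP. On a surface with $g\ge1$ the weights give a
$g$-dimensional torus of mutually singular PDPPs. These are the conditional laws of
the Bergman DPP given its regularized Abel sum. The positive correlations found on the
annulus in \cite{KS22} are thus produced by conditioning a DPP on one global
statistic. We close with three questions that are not settled here.

\begin{description}
\item{(1)} Theorems \ref{thm:PDPP} and \ref{thm:conditional} were proved for finite
bordered surfaces only. For which characters do they hold on a surface of
Parreau--Widom type?
\item{(2)} The Bergman DPP also exists on surfaces that are not of Parreau--Widom
type. Is it a natural mixture of zero point processes of GAFs on such surfaces too?
\item{(3)} Krishnapur \cite{Kri09} obtained DPPs on $\D$ from determinants of
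matrix-valued GAFs. Is there a multiply connected version, in which a random flat
unitary vector bundle replaces the random character?
\end{description}

\appendix
\section{Bergman Kernel and Logarithmic Capacity}\label{sec:Suita}

Let $c_D(z)=\lim_{x\to z}e^{-G(x,z)}/|x-z|$ be the logarithmic capacity. Suita's
conjecture, in our normalization, is the inequality $K_D(z,z)\ge c_D(z)^2$. It is a
theorem of B{\l}ocki \cite{Blo13} for plane domains and of Guan and Zhou \cite{GZ15}
for Riemann surfaces. We note that for finite bordered surfaces it also follows from
the case $n=1$ of our identities.

By \eqref{eq:ext} and \eqref{eq:F}, identity \eqref{eq:dual} with $n=1$ reads
\[
F(z;t)+F(z;-t-\omega(z))=2\log c_D(z).
\]
Integration over $t$ gives $\int_{\T^g}F(z;t)\,dt=\log c_D(z)$. Theorem
\ref{thm:Borchardt} with $n=1$ and Jensen's inequality then yield
\[
K_D(z,z)=\int_{\T^g}e^{F(z;t)+F(z;-t)}\,dt\ \ge\ c_D(z)^2 .
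\]

\begin{small}
\begin{thebibliography}{99}

\bibitem{Abr26}
Abreu, L. D.: Rigidity of the Peres--Vir\'ag class. {\sf arXiv:2611.03118}

\bibitem{AS60}
Ahlfors, L. V., Sario, L.: Riemann Surfaces.
Princeton University Press, Princeton (1960)

\bibitem{Aro50}
Aronszajn, N.: Theory of reproducing kernels.
Trans. Amer. Math. Soc. \textbf{68}, 337--404 (1950)

\bibitem{Blo13}
B{\l}ocki, Z.: Suita conjecture and the Ohsawa--Takegoshi extension theorem.
Invent. Math. \textbf{193}, 149--158 (2013)

\bibitem{FGHZ26}
Fang, X., Guo, F., Hou, S., Zhou, Q.: Canonical analytic realizations of
hyperbolic determinantal processes. {\sf arXiv:2609.15506}

\bibitem{Fay73}
Fay, J. D.: Theta Functions on Riemann Surfaces.
Lecture Notes in Mathematics 352, Springer, Berlin (1973)

\bibitem{For81}
Forster, O.: Lectures on Riemann Surfaces.
Graduate Texts in Mathematics 81, Springer, New York (1981)

\bibitem{GP17}
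Ghosh, S., Peres, Y.: Rigidity and tolerance in point processes: Gaussian zeros
and Ginibre eigenvalues. Duke Math. J. \textbf{166}, 1789--1858 (2017)

\bibitem{GZ15}
Guan, Q., Zhou, X.: A solution of an $L^2$ extension problem with an optimal
estimate and applications. Ann. of Math. \textbf{181}, 1139--1208 (2015)

\bibitem{Has83}
Hasumi, M.: Hardy Classes on Infinitely Connected Riemann Surfaces.
Lecture Notes in Mathematics 1027, Springer, Berlin (1983)

\bibitem{Hej72}
Hejhal, D. A.: Theta Functions, Kernel Functions, and Abelian Integrals.
Mem. Amer. Math. Soc. 129 (1972)

\bibitem{HKPV09}
Hough, J. B., Krishnapur, M., Peres, Y., Vir\'ag, B.: Zeros of Gaussian Analytic
Functions and Determinantal Point Processes. University Lecture Series 51,
Amer. Math. Soc., Providence, RI (2009)

\bibitem{KS22}
Katori, M., Shirai, T.: Zeros of the i.i.d.\ Gaussian Laurent series on an annulus:
weighted Szeg\H{o} kernels and permanental-determinantal point processes.
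Commun. Math. Phys. \textbf{392}, 1099--1151 (2022); {\sf arXiv:2008.04177}

\bibitem{Kos92}
Kostlan, E.: On the spectra of Gaussian matrices.
Linear Algebra Appl. \textbf{162--164}, 385--388 (1992)

\bibitem{Kri09}
Krishnapur, M.: From random matrices to random analytic functions.
Ann. Probab. \textbf{37}, 314--346 (2009)

\bibitem{MS94}
McCullough, S., Shen, L.-C.: On the Szeg\H{o} kernel of an annulus.
Proc. Amer. Math. Soc. \textbf{121}, 1111--1121 (1994)

\bibitem{Neh52}
Nehari, Z.: On weighted kernels. J. Anal. Math. \textbf{2}, 126--149 (1952)

\bibitem{PV05}
Peres, Y., Vir\'ag, B.: Zeros of the i.i.d.\ Gaussian power series: a conformally
invariant determinantal process. Acta Math. \textbf{194}, 1--35 (2005)

\bibitem{SS54}
Schiffer, M., Spencer, D. C.: Functionals of Finite Riemann Surfaces.
Princeton University Press, Princeton (1954)

\bibitem{Shi12}
Shirai, T.: Limit theorems for random analytic functions and their zeros.
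RIMS K\^oky\^uroku Bessatsu \textbf{B34}, 335--359 (2012)

\bibitem{ST04}
Sodin, M., Tsirelson, B.: Random complex zeroes, I. Asymptotic normality.
Israel J. Math. \textbf{144}, 125--149 (2004)

\bibitem{Wid69}
Widom, H.: Extremal polynomials associated with a system of curves in the complex
plane. Adv. Math. \textbf{3}, 127--232 (1969)

\bibitem{Wid71}
Widom, H.: $\mathcal H_p$ sections of vector bundles over Riemann surfaces.
Ann. of Math. \textbf{94}, 304--324 (1971)

\bibitem{ZG26}
Zhu, X., Guo, F.: Gaussian zero-count fluctuations in annuli.
{\sf arXiv:2610.34229}

\end{thebibliography}
\end{small}
\end{document}
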